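\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\Mp}{M_{\rm Pl}}

\begin{document}
\title{Scalar graviton at one loop in Ho\v{r}ava-Lifshitz gravity with $U(1)$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading quantum correction to the scalar sector of the $U(1)$ extension of Ho\v{r}ava-Lifshitz gravity, both projectable and nonprojectable, in $d\geq3$ spatial dimensions and for any dynamical critical exponent $z\geq d$. Graviton loops generate a term quadratic in the gauge field, which is classically a Lagrange multiplier. Its coefficient is finite and strictly positive. We show that the one-loop propagator around a flat background consequently has a gapless scalar pole, and we obtain its dispersion relation in closed form. This happens in all three cases in which the scalar graviton is classically absent: the nonprojectable theory with two couplings tuned to zero, the projectable theory, which was expected to be protected, and the case $\lambda=1/d$, which we add to the known classification. In the projectable theory, and for generic couplings in the nonprojectable one, the flat background moreover acquires an instability or a ghost. We conclude that the removal of the scalar graviton by the $U(1)$ symmetry does not survive at one loop.
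\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ho\v{r}ava-Lifshitz gravity~\cite{Horava} improves the ultraviolet (UV) behavior of gravity by scaling time and space differently at short distances,
\begin{equation}
 t\to b^zt,\quad \vec x\to b\vec x .
\end{equation}
It is power-counting renormalizable if the exponent $z$ is at least the number $d$ of spatial dimensions. Its variables are the lapse $N$, the shift $N^i$ and the spatial metric $g_{ij}$. The theory is called projectable if $N$ depends only on time, and nonprojectable otherwise.

Both versions propagate a scalar graviton. In units in which gravitational waves have unit speed, its squared sound speed on a flat background is~\cite{BPS}
\begin{equation}
 c_s^2=\frac{\lambda-1}{d\lambda-1}\left[\frac{d-1}{\eta}-(d-2)\right],
 \label{eq:cs}
\end{equation}
where $\lambda$ is the parameter in the kinetic term and $\eta$ is the coefficient of $(\partial_i\ln N)^2$. The mode is a ghost for $1/d<\lambda<1$. The projectable theory corresponds to $\eta\to\infty$, so that it has either a ghost or an infrared (IR) instability~\cite{Mukohyama,MRS}.

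To avoid these problems, Ho\v{r}ava and Melby-Thompson~\cite{HMT} enlarged the symmetry of the projectable theory by a local $U(1)$. The new gauge field $A$ is a Lagrange multiplier, and its constraint removes the scalar graviton for any $\lambda$~\cite{daSilva}, also nonlinearly~\cite{Kluson}. A nonprojectable version was constructed in Ref.~\cite{Zhu}. It admits two further couplings of $A$, denoted below by $\eta_1$ and $\eta_2$, and has a scalar graviton at the linear level if $\eta_2\neq0$~\cite{LMWZ}.

Mukohyama, Namba, Saitou and Watanabe~\cite{MNSW} carried out the nonlinear Hamiltonian analysis of the nonprojectable theory. They found that the scalar graviton is absent if and only if $\eta_1=\eta_2=0$. Since both couplings are marginal, they argued that quantum corrections should generate them, so that the scalar graviton is present in general. For the projectable theory they expected its absence to persist in the quantum theory.

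That argument rests on naturalness and leaves several ways out. One may tune $\eta_1$ and $\eta_2$ order by order. One may take $z>d$, in which case one-loop divergences have scaling dimension at most $d+z<2z$ and do not affect marginal couplings. One may impose projectability. Finally, the analysis of Ref.~\cite{MNSW} presupposes $\lambda\neq1/d$, and this value is known to remove the scalar graviton from the theory without $U(1)$~\cite{BRS,BR}. Existing loop calculations do not decide these questions. They concern the renormalization of the theory without $U(1)$~\cite{Barvinsky1,Barvinsky2}, or the dispersion relations of matter in the $U(1)$ theory with the classical constraint imposed~\cite{matter}.

In this paper we show that none of these ways out works at one loop. The responsible operator is neither of the two marginal ones. It is $\sigma^2$, with $\sigma=A/N$. This operator is excluded from the bare action by UV power counting, but it is allowed by the symmetries, and $\sigma$ is dimensionless in the IR, as noted in Ref.~\cite{LMWZ}. We find that it is induced with a finite coefficient $m^2$ that cannot vanish. Under the conditions stated in Sec.~\ref{subsec:linear}, the propagator then has a scalar pole whose sound speed at momenta $k\ll m$ is given by Eq.~\eqref{eq:cs}, as if there were no $U(1)$ symmetry. For $\lambda=1/d$ the same holds with a one-loop shift of $\lambda$, which we also compute. Our method is that of the effective potential~\cite{CW}, and the mechanism is the one by which a Lagrange multiplier acquires a propagator in large-$N$ sigma models~\cite{DLD}.

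We review the theory and its linear perturbations in Sec.~\ref{sec:theory}. Section~\ref{sec:loop} contains the one-loop calculation, and in Sec.~\ref{sec:spectrum} we derive the spectrum in each case. We summarize and discuss the results in Sec.~\ref{sec:discussion}. Appendix~\ref{app:bubble} gives a direct diagrammatic derivation of $m^2$, and Appendix~\ref{app:hamiltonian} gives the nonlinear Hamiltonian analysis for $\lambda=1/d$.

\section{Ho\v{r}ava-Lifshitz gravity with $U(1)$ symmetry}
\label{sec:theory}

\subsection{Action}

Besides $N$, $N^i$, $g_{ij}$ and $A$, the theory contains the Newtonian prepotential $\nu$. Under the $U(1)$ symmetry,
\begin{equation}
 \delta N_i=N\partial_i\alpha,\quad \delta A=\dot\alpha-N^i\partial_i\alpha,\quad \delta\nu=\alpha,
\end{equation}
so that the condition $\nu=0$ fixes this symmetry completely. In this gauge the action of Ref.~\cite{MNSW} is
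\begin{equation}
 I=\frac{\Mp^2}{2}\int\dd t\,\dd^dx\,N\sqrt g\left[K_{ij}K^{ij}-\lambda K^2-\mathcal L_V
 +\sigma\left(2\Omega-R+\eta_1a^ia_i+\eta_2D^ia_i\right)\right].
 \label{eq:action}
\end{equation}
Here $K_{ij}=(\dot g_{ij}-D_iN_j-D_jN_i)/2N$, $a_i=\partial_i\ln N$, and $D_i$ and $R$ are the covariant derivative and Ricci scalar of $g_{ij}$. We take $z\geq d\geq3$. The UV scaling dimension of $\sigma$ is $2z-2$. Higher powers of $\sigma$ thus have dimension greater than $2z$ and are not included. The potential is
\begin{equation}
 \mathcal L_V=2\Lambda-R-\eta\,a^ia_i+\cdots,
\end{equation}
where the dots stand for parity-even terms with $4,6,\dots,2z$ spatial derivatives, suppressed by a mass scale $M$. The two coefficients of $R$ have been normalized by rescaling $\sigma$ and $t$. In the projectable theory $a_i=0$.

The loop expansion is an expansion in
\begin{equation}
 \epsilon\equiv M^{d-1}/\Mp^2,
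\end{equation}
with all dimensionless couplings held fixed. We study a flat background. Accordingly $\Lambda$ and $\Omega$ vanish at tree level and are adjusted at $O(\epsilon)$ to cancel the tadpoles. A constant shift of $\sigma$ can be absorbed in $\mathcal L_V$, so we may expand around $\sigma=0$.

\subsection{Linear perturbations}
\label{subsec:linear}

We fix the spatial diffeomorphisms by writing
\begin{equation}
 g_{ij}=e^{2\zeta}(e^{\gamma})_{ij},\quad \gamma_{ii}=\partial_i\gamma_{ij}=0,\quad N=e^\phi .
 \label{eq:gauge}
\end{equation}
The $n_T=(d+1)(d-2)/2$ tensor polarizations have the quadratic Lagrangian
\begin{equation}
 \mathcal L_T=\frac{\Mp^2}{8}\left[|\dot\gamma_{ij}|^2-\omega_T^2(k)|\gamma_{ij}|^2\right],
\end{equation}
where $\omega_T^2=k^2+\cdots$ is a polynomial in $k^2$. The transverse part of the shift is nondynamical. We denote its longitudinal part by $n$.

For scalar perturbations we have $K^i{}_j=\dot\zeta\delta^i_j-\partial_jN^i$ at first order, and
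\begin{equation}
 R=-(d-1)e^{-2\zeta}\left[2\partial^2\zeta+(d-2)(\partial\zeta)^2\right].
\end{equation}
Completing the square in the shift, we obtain
\begin{equation}
 \mathcal L_S=\frac{\Mp^2}{2}\left[(1-\lambda)\left|\partial_iN^i-\frac{d\lambda-1}{\lambda-1}\dot\zeta\right|^2+X^\dagger\mathsf DX\right],
 \quad X=(\zeta,\phi,\sigma)^T,
 \label{eq:LS}
\end{equation}
where, at frequency $\omega$ and momentum $k$,
\begin{equation}
 \mathsf D=\begin{pmatrix}
 Z\omega^2+v_1 & v_2 & -(d-1)k^2\\
 v_2 & v_3 & -\eta_2k^2/2\\
 -(d-1)k^2 & -\eta_2k^2/2 & 0
 \end{pmatrix},
 \quad Z\equiv\frac{(d-1)(d\lambda-1)}{\lambda-1}.
 \label{eq:D}
\end{equation}
The polynomials $v_{1,2,3}$ come from $\mathcal L_V$ and begin with
\begin{equation}
 v_1=(d-1)(d-2)k^2+\cdots,\quad v_2=(d-1)k^2+\cdots,\quad v_3=\eta k^2+\cdots .
\end{equation}
The determinant is
\begin{equation}
 \det\mathsf D=k^4\left[Q(k)-\tfrac14\eta_2^2Z\omega^2\right],\quad
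 Q\equiv(d-1)\eta_2v_2-\tfrac14\eta_2^2v_1-(d-1)^2v_3 .
 \label{eq:det0}
\end{equation}
In the projectable theory the row and column of $\phi$ are absent for $k\neq0$, and $\det\mathsf D=-(d-1)^2k^4$.

A scalar mode thus propagates at tree level only in the nonprojectable theory with $\eta_2^2Z\neq0$, which we call the generic case. Its frequency is given by $\omega_S^2=4Q/(\eta_2^2Z)$. Nonlinearly, the scalar graviton is absent in exactly three cases:
\begin{equation}
 \mbox{projectable},\qquad \eta_1=\eta_2=0,\qquad \lambda=1/d .
 \label{eq:three}
\end{equation}
For $\lambda\neq1/d$ this is the result of Refs.~\cite{Kluson,MNSW}. The third case is established in Appendix~\ref{app:hamiltonian}.

Throughout the paper we assume the following.
\begin{enumerate}
 \item[(a)] $\lambda\neq1$, and $\eta\neq0$ in the nonprojectable theory.
 \item[(b)] The polynomial $\omega_T^2$, and $Q$ in the nonprojectable theory, have nonzero $k^2$ and $k^{2z}$ terms and no zeros at $k>0$.
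 \item[(c)] In the generic case, $Z>0$ and $Q>0$.
\end{enumerate}
These conditions exclude degenerate quadratic actions, as well as flat backgrounds that already have a ghost or an instability at tree level.

\section{One-loop effective action}
\label{sec:loop}

The absence of the scalar graviton for $\eta_2=0$ and in the projectable theory is due to the zero in the $\sigma\sigma$ entry of Eq.~\eqref{eq:D}. We now compute what replaces it. Let $\Pi(\omega,k)$ be the one-loop self-energy matrix of $(\zeta,\phi,\sigma,n)$, normalized so that $\mathsf D$ is corrected by $\Pi/\Mp^2$. By rotational invariance these fields do not mix with vectors or tensors.

We use dimensional regularization in both time and space, with subtraction scale $M$. The frequency integral of a polynomial then vanishes. Our gauge conditions contain no time derivatives. Hence the Faddeev-Popov determinant does not contribute, and neither does the equal-time measure factor associated with second-class constraints.

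\subsection{Expansion at small momenta}
\label{subsec:expansion}

Some propagators are singular at zero spatial momentum for all frequencies. It is therefore not obvious that $\Pi$ has a limit as $\omega,k\to0$, and we establish this first.

A propagator with frequency $\ell_0$ and momentum $\ell$ is a sum of pole terms and an instantaneous term, which is a polynomial in $\ell_0$. The poles lie at $\ell_0=\pm\omega_a(\ell)$, where $a=T$ or, in the generic case, $a=S$. For $\ell\ll M$ their residues are $O(1/\ell)$, as for a relativistic field.

The instantaneous terms can be read off from Eqs.~\eqref{eq:LS} and \eqref{eq:D}, since the frequency enters $\mathsf D$ only through the $\zeta\zeta$ entry. If $Z=0$, then $\mathsf D^{-1}$ is independent of frequency and is $O(1/\ell^2)$ by (b). In the generic case $\mathsf D^{-1}$ is a pole term plus the inverse of the $(\phi,\sigma)$ block, which is again $O(1/\ell^2)$. In both cases the instantaneous terms involving the shift are also $O(1/\ell^2)$. In the remaining cases, namely $\eta_2=0$ or the projectable theory, one finds $\langle\zeta\zeta\rangle=0$ and two more singular terms,
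\begin{equation}
 \langle\sigma\sigma\rangle\sim\frac{\ell_0^2}{\ell^4},\quad
 \langle\sigma n\rangle\sim\frac{\ell_0}{\ell^3},
 \label{eq:singular}
\end{equation}
while all the others are $O(1/\ell^2)$.

Only loops containing at least one pole term survive the frequency integration. When the terms \eqref{eq:singular} are present, the only poles are those of the tensor modes. These terms can therefore occur in $\Pi$ only in a bubble whose other line is a tensor. Consider the vertex at a $\sigma$ end of the singular line. It comes from the last term of Eq.~\eqref{eq:action} and couples $\sigma$ and $\gamma_{ij}$ to an external $\zeta$ or $\phi$. The indices of $\gamma_{ij}$ must be contracted with spatial momenta, and by transversality the vertex is proportional to $\gamma_{ij}\ell_i\ell_j$. Each $\sigma$ end thus supplies a factor $\ell^2$, which removes the excess singularity.

After the frequency integration, each diagram is an integral over a loop momentum $\vec q$. Its singularities at $\vec q=0$ and $\vec q=\vec k$ are at worst inverse squares, which are integrable for $d\geq3$. The only other singularities come from the energy denominators $\omega_a(q)+\omega_b(|\vec k-\vec q|)\pm\omega$. They give cuts on the real $\omega$ axis, with branch points at $\omega^2=c_a^2k^2$, where $c_a$ are the low-energy speeds of the tree-level modes. We keep $\omega/k$ at a finite distance from the branch points. On the cuts, $\Pi$ is continued from the upper half plane by deforming the $q$ contour, which does not affect the following estimates.

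Let $p=\max(|\omega|,k)\ll M$. Since $\Lambda=\Omega=0$ at tree level, every vertex carries at least two derivatives. For $q\ll M$ the integrand is therefore homogeneous of degree one in $(\vec q,\vec k,\omega)$, up to corrections in powers of $1/M^2$. Split the integral at $q=Cp$, with $C$ a large constant. The region $q<Cp$ contributes $O(p^{d+1})$.

In the region $q>Cp$ we expand the integrand in $(\omega,\vec k)$. The term of order $j$ is $O(p^jq^{1-j})$ for $q\ll M$, and odd orders drop out by parity and time reversal. The integrals for $j=0$ and $j=2$ can be extended to $q=0$ with an error $O(p^{d+1})$. The remainder is bounded by a constant times $p^4\int_p^M\dd q\,q^{d-4}$, plus an $O(M^{d-3}p^4)$ contribution from $q\gtrsim M$. UV divergences occur in finitely many Taylor coefficients, so they are polynomials in $(\omega,\vec k)$ and are subtracted. We thus obtain
\begin{equation}
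 \Pi(\omega,k)=\Pi^{(0)}+\Pi^{(2)}(\omega,k)+O\!\left(M^{d-3}p^4\ln\frac Mp\right),
 \label{eq:expansion}
\end{equation}
where $\Pi^{(0)}$ is constant and $\Pi^{(2)}=O(M^{d-1}p^2)$ is a homogeneous quadratic polynomial. Both are integrals of Taylor coefficients of the integrand. Hence $\Pi^{(0)}$ can be computed on constant backgrounds, and the $\omega^2$ terms of $\Pi^{(2)}$ on spatially homogeneous ones.

\subsection{Effective potential}
\label{subsec:potential}

Let $\zeta$, $\phi$, $N^i$ and $\sigma$ be constant. Every such configuration solves the classical field equations. Constant $\zeta$, $\phi$ and $N^i$ can be removed by linear coordinate transformations that preserve the gauge \eqref{eq:gauge}. The effective Lagrangian therefore has the form $-N\sqrt g\,U(\sigma)$.

Up to a total derivative, a constant $\sigma$ amounts to the replacement
\begin{equation}
 \mathcal L_V\to\mathcal L_V+\sigma R-\sigma(\eta_1-\eta_2)a^ia_i .
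\end{equation}
It leaves the kinetic term and the last row and column of $\mathsf D$ unchanged. Since $\omega_T^2$ and $Q$ are linear in the couplings of $\mathcal L_V$, the squared frequencies are exactly linear in $\sigma$:
\begin{equation}
 \omega_a^2(q,\sigma)=\omega_a^2(q)-s_a\sigma q^2,\quad
 s_T=1,\quad s_S=\frac{d-1}{Z}\left[\frac{4(d-1)\eta_1}{\eta_2^2}-(d-2)\right].
 \label{eq:linear}
\end{equation}
The determinant of the fluctuation operator is a product of factors $\ell_0^2-\omega_a^2(\ell,\sigma)$ and of factors independent of $\ell_0$. The effective potential is thus given by the zero-point energy of the physical modes,
\begin{equation}
 U(\sigma)=\Mp^2(\Lambda-\Omega\sigma)+\frac12\sum_a\int\frac{\dd^dq}{(2\pi)^d}\sqrt{\omega_a^2(q)-s_a\sigma q^2}.
 \label{eq:U}
\end{equation}
The sum runs over the $n_T$ tensor modes and, in the generic case, the scalar mode.

The flat background solves the one-loop field equations if $U(0)=U'(0)=0$. These two conditions determine $\Lambda$ and $\Omega$. The bare action has no parameter left to adjust the next coefficient,
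\begin{equation}
 m^2\equiv-\frac{U''(0)}{\Mp^2}=\frac{1}{8\Mp^2}\sum_as_a^2\int\frac{\dd^dq}{(2\pi)^d}\frac{q^4}{\omega_a^3(q)} .
 \label{eq:m2}
\end{equation}
The radial integrand behaves as $q^d$ at small $q$ and as $q^{d+3-3z}$ at large $q$. It is integrable since $3z\geq3d>d+4$. Every term is nonnegative and the tensor terms are positive. Therefore
\begin{equation}
 0<m^2<\infty,\quad m^2\propto\epsilon M^2 .
\end{equation}
Being a convergent integral over the spectrum of physical modes on a classical solution, $m^2$ depends neither on the gauge nor on the subtraction scheme.

Because $U(0)=U'(0)=0$, the quadratic part of $-N\sqrt g\,U$ is simply $\frac12\Mp^2m^2\sigma^2$. The only nonzero entry of $\Pi^{(0)}$ is thus
\begin{equation}
 \Pi^{(0)}_{\sigma\sigma}=\Mp^2m^2 .
 \label{eq:Pi0}
\end{equation}

For $d=z=3$ we can write $\omega_T^2=q^2+\alpha_2q^4/M^2+\alpha_3q^6/M^4$. Condition (b) then means $\alpha_3>0$ and $\alpha_2>-2\sqrt{\alpha_3}$. We use
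\begin{equation}
 \int_0^\infty\frac{y\,\dd y}{(1+\alpha_2y+\alpha_3y^2)^{3/2}}=\frac{2}{\sqrt{\alpha_3}\,(\alpha_2+2\sqrt{\alpha_3})}
\end{equation}
to find, in all cases without a tree-level scalar mode,
\begin{equation}
 m^2=\frac{M^4}{8\pi^2\Mp^2\sqrt{\alpha_3}\,(\alpha_2+2\sqrt{\alpha_3})} .
 \label{eq:m2d3}
\end{equation}
In the generic case this is a lower bound.

\subsection{Induced kinetic term for $\lambda=1/d$}
\label{subsec:kinetic}

For $\lambda=1/d$ we have $Z=0$, so we also need the $\omega^2$ terms of $\Pi^{(2)}$. Let $\zeta$, $\phi$, $N^i$ and $\sigma$ depend on time only. The shift can be removed by a time-dependent translation. The kinetic term is now the square of the traceless part of $K_{ij}$, which vanishes on this background and does not contain $\dot\zeta$. Hence the background is again a classical solution, and only the tensor fluctuations are dynamical.

Each tensor mode of comoving momentum $e^\zeta q$ is an oscillator with Lagrangian $\frac12\mu(\dot x^2-w^2x^2)$, where
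\begin{equation}
 \mu\propto e^{d\zeta}/N,\quad w=N\omega_T(q,\sigma).
\end{equation}
Its instantaneous ground state is proportional to $(\mu w)^{1/4}e^{-\mu wx^2/2}$. The time derivative of this state overlaps only with the second excited state, and
\begin{equation}
 |\langle2|\partial_t|0\rangle|^2=\tfrac18\left[\partial_t\ln(\mu w)\right]^2 .
\end{equation}
Second-order adiabatic perturbation theory~\cite{Inglis} adds this quantity, divided by the excitation energy $2w$, to the effective Lagrangian. Summing over modes, we obtain at quadratic order
\begin{equation}
 \mathcal L_{\rm kin}=\frac{n_T}{16}\int\frac{\dd^dq}{(2\pi)^d}\frac{1}{\omega_T}
 \left[(d-z_T)\dot\zeta-\frac{q^2}{2\omega_T^2}\dot\sigma\right]^2,\quad
 z_T(q)\equiv\frac{\dd\ln\omega_T}{\dd\ln q}.
 \label{eq:Lkin}
\end{equation}
No time derivative of $\phi$ or of the shift appears. The $\dot\zeta^2$ term is $\frac12\Mp^2Z_1\dot\zeta^2$, with
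\begin{equation}
 Z_1=\frac{n_T}{8\Mp^2}\int\frac{\dd^dq}{(2\pi)^d}\frac{(d-z_T)^2}{\omega_T} .
 \label{eq:Z1}
\end{equation}
The integral converges for $z>d$. It also converges for $z=d$, because then $d-z_T=O(q^{-2})$ at large $q$. It cannot vanish, because $z_T\to1$ as $q\to0$. Thus $Z_1$ is finite, positive and of order $\epsilon$.

Since $K=d\dot\zeta$ on this background, the effect is a shift of $\lambda$ to $1/d-Z_1/d^2$, which lies on the ghost-free side. For $d=3$ and $\omega_T^2=q^2+q^6/M^4$, one finds $Z_1=M^2/(6\pi^2\Mp^2)$.

\section{Spectrum at one loop}
\label{sec:spectrum}

We first take $\lambda\neq1/d$ and consider momenta $k\lesssim m$. Rescale $\sigma$ by $k/m$ and divide the one-loop quadratic action by $\Mp^2k^2$. The two-derivative tree-level terms and the term \eqref{eq:Pi0} then depend only on $\omega/k$ and $k/m$. The higher-derivative tree-level terms are $O(k^2/M^2)=O(\epsilon)$, and by Eq.~\eqref{eq:expansion} so are all other one-loop terms. These estimates are uniform for bounded $k/m$ and $\omega/k$, away from the branch points.

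To leading order, the only change in Eq.~\eqref{eq:D} is therefore that $m^2$ replaces the zero in the $\sigma\sigma$ entry. The determinant becomes
\begin{equation}
 k^2\left\{\left[Z\omega^2+(d-1)(d-2)k^2\right]\left(\eta m^2-\tfrac14\eta_2^2k^2\right)
 -(d-1)^2k^2\left[m^2+(\eta-\eta_2)k^2\right]\right\}.
 \label{eq:det1}
\end{equation}
Unless $\eta_2^2k^2=4\eta m^2$, it has exactly one zero in $\omega^2$, at
\begin{equation}
 \omega^2=\frac{\lambda-1}{d\lambda-1}\,k^2\left[(d-1)\,\frac{m^2+(\eta-\eta_2)k^2}{\eta m^2-\eta_2^2k^2/4}-(d-2)\right].
 \label{eq:main}
\end{equation}

This zero is simple, and the full one-loop determinant is analytic in $\omega^2/k^2$ away from the branch points. By Rouch\'e's theorem, the full determinant has a unique zero nearby, displaced by $O(\epsilon)$ in $\omega^2/k^2$. Below the two-graviton threshold the determinant is real for real $\omega^2$, so this zero is real. Above the threshold it describes a resonance, whose relative width vanishes as $\epsilon\to0$. Eliminating $\phi$, $\sigma$ and $n$ shows that the residue of $\langle\zeta\zeta\rangle$ at the pole is proportional to $1/Z$. The mode is thus a ghost precisely for $1/d<\lambda<1$.

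For $k\ll m$, Eq.~\eqref{eq:main} reduces to $\omega^2=c_s^2k^2$ with $c_s^2$ given by Eq.~\eqref{eq:cs}, whatever the values of $\eta_1$ and $\eta_2$. We now discuss the individual cases.

\subsection{Special case with $\eta_2=0$}

This case includes the theory with $\eta_1=\eta_2=0$, which has no scalar graviton classically. Equation~\eqref{eq:main} gives
\begin{equation}
 \omega^2=c_s^2k^2+(d-1)\frac{\lambda-1}{d\lambda-1}\frac{k^4}{m^2} .
 \label{eq:special}
\end{equation}
The frequency diverges as $m\to0$ at fixed $k$, which is how the mode disappears in the classical limit. For any $\epsilon>0$ it is present at small $k$. If $Z>0$ and $0<\eta<(d-1)/(d-2)$, it is neither a ghost nor unstable.

The result does not rely on the generation of $\eta_1$ or $\eta_2$. Adjusting these couplings at $O(\epsilon)$, so as to cancel their radiative corrections, changes only terms that we have shown to be subleading. The result also holds for $z>d$.

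\subsection{Projectable theory}

Deleting the row and column of $\phi$, the determinant is $m^2[Z\omega^2+(d-1)(d-2)k^2]-(d-1)^2k^4$. The same argument gives
\begin{equation}
 \omega^2=\frac{\lambda-1}{d\lambda-1}\,k^2\left[(d-1)\frac{k^2}{m^2}-(d-2)\right],
 \label{eq:projectable}
\end{equation}
where $m^2$ is independent of $\lambda$. Projectability therefore does not protect the spectrum. If the mode is not a ghost, the flat background is unstable for $k^2<(d-2)m^2/(d-1)$, with maximal growth rate
\begin{equation}
 \Gamma=\frac{d-2}{2}\sqrt{\frac{\lambda-1}{(d-1)(d\lambda-1)}}\;m .
\end{equation}
This is the IR instability that the $U(1)$ symmetry removes at the classical level.

\subsection{Generic case}

For $\eta_2\neq0$ and $k\gg m$, Eq.~\eqref{eq:main} reproduces the classical dispersion relation. For $d=3$ this is
\begin{equation}
 \omega^2=\frac{\lambda-1}{3\lambda-1}\left[\frac{8(\eta_2-\eta)}{\eta_2^2}-1\right]k^2,
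\end{equation}
in agreement with Eq.~(3.10) of Ref.~\cite{LMWZ}. The mode is stable there by (c), but it does not remain so at smaller $k$.

Stability at $k\ll m$ requires $\eta>0$. The denominator in Eq.~\eqref{eq:main} then changes sign at $k_c=2\sqrt\eta\,m/|\eta_2|$, where the numerator is
\begin{equation}
 m^2+(\eta-\eta_2)k_c^2=m^2\left(1-\frac{2\eta}{\eta_2}\right)^2 .
\end{equation}
Unless $\eta_2=2\eta$, this is positive, and $\omega^2$ is negative in a band of momenta just above $k_c$.

For $\lambda\neq1/d$, a flat background without a ghost or an instability at one loop thus requires the nonprojectable theory with
\begin{equation}
 Z>0,\quad 0<\eta\leq\frac{d-1}{d-2},\quad \eta_2\in\{0,\,2\eta\}.
 \label{eq:stability}
\end{equation}

\subsection{Case with $\lambda=1/d$}

Here we take $k\ll m$ and $\omega=O(k/\sqrt\epsilon)$, so that $\omega\ll M$ and Eq.~\eqref{eq:expansion} applies. The $\sigma\sigma$ entry is $m^2$ to leading order and all other entries are $O(k^2)$. Eliminating $\sigma$ changes the latter by $O(k^4/m^2)$. The remainder in Eq.~\eqref{eq:expansion} contributes $O(k^4m^{-2}\ln(m/k))$. The mixing of $n$ with the other fields is $O(\epsilon\omega k)$, so eliminating $n$ contributes $O(\epsilon k^2)$.

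What remains is the $(\zeta,\phi)$ block of Eq.~\eqref{eq:D}. By Eq.~\eqref{eq:Lkin}, its only correction at leading order is $Z\to Z_1$. Its determinant vanishes at
\begin{equation}
 \omega^2=\frac{d-1}{Z_1}\left[\frac{d-1}{\eta}-(d-2)\right]k^2,
 \label{eq:kc}
\end{equation}
with $1/\eta=0$ in the projectable theory. Provided that the bracket is nonzero, the relative corrections are $O(\epsilon)$ and $O(k^2m^{-2}\ln(m/k))$, and the zero persists by the same argument as before. Thus the scalar graviton returns in the third case of Eq.~\eqref{eq:three} as well. It is not a ghost, and its sound speed is of order $\epsilon^{-1/2}$.

\section{Discussion}
\label{sec:discussion}

We have computed the one-loop scalar propagator of Ho\v{r}ava-Lifshitz gravity with $U(1)$ symmetry at long wavelengths. Classically, the scalar graviton is absent in the three cases \eqref{eq:three}. At one loop it is present in all of them, with the dispersion relations \eqref{eq:special}, \eqref{eq:projectable} and \eqref{eq:kc}. The expectation of Ref.~\cite{MNSW} that the generic nonprojectable theory contains this mode is thereby strengthened to a calculation that also covers the tuned and the projectable theories. In addition, for $\lambda\neq1/d$ the flat background has a ghost or an instability unless Eq.~\eqref{eq:stability} holds.

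There is no conflict with the Hamiltonian count of degrees of freedom, since the new mode is composite. In the projectable theory, for example, the constraint $R=2\Omega$ reads at lowest order
\begin{equation}
 2(d-1)\partial^2\zeta=-\tfrac14\partial_k\gamma_{ij}\partial_k\gamma_{ij}-2\Omega .
\end{equation}
In the vacuum the two terms on the right cancel on average. A slowly varying $\sigma$ changes the tensor frequencies and hence their zero-point fluctuations, so that the average becomes $-2m^2\sigma$. The constraint then determines $\sigma$ instead of $\zeta$. The scalar graviton is a collective oscillation of the short-wavelength tensor fluctuations.

The scale $1/m$ is typically short. For $d=3$ and $\omega_T^2=q^2+q^6/M^4$, Eq.~\eqref{eq:m2d3} gives
\begin{equation}
 m=\frac{M^2}{4\pi\Mp}.
\end{equation}
With $\Mp=2.4\times10^{18}$~GeV, this is about $3$~GeV for $M=10^{10}$~GeV, and $1/m$ is below one astronomical unit for $M\gtrsim0.2$~MeV. The solar system analyses of Refs.~\cite{LMW,LMWZ} use the classical constraint and should be reconsidered.

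The effect is hard to cancel. As long as $\sigma$ enters the matter Hamiltonian linearly, second-order perturbation theory shows that matter adds a nonnegative term to $m^2$, for bosons and fermions alike. A bare $\sigma^2$ term would make $\sigma$ an auxiliary field already classically, and eliminating it would give the theory without $U(1)$. One can still try to tune the loop-corrected values of $\lambda$ or $\eta$ to the degenerate points $1/d$ or $0$, which our analysis at fixed couplings does not cover. Such tunings are equally available without the $U(1)$ symmetry.

Our results concern the one-loop two-point function. The loop competes with the tree-level terms at $k\sim m$ only because the entry that it corrects vanishes at tree level, as happens for the Debye mass in a plasma. We expect higher loops to give small corrections to $m^2$ and $Z_1$, but we have not proved this. The singular terms \eqref{eq:singular} are harmless in $\Pi$, but they make the tensor self-energy and the two-loop vacuum energy IR divergent for $d=3$. The term $m^2\sigma^2$ cuts off this divergence at $\ell^2\sim mM$, which suggests relative corrections of order $\epsilon^{3/4}$. A systematic expansion based on the dressed propagator would be worth developing. It would also be interesting to apply the same test to other theories of gravity in which a Lagrange multiplier removes a scalar mode.

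\appendix

\section{Calculation of $\Pi_{\sigma\sigma}$}
\label{app:bubble}

Here we derive Eq.~\eqref{eq:m2} without the effective potential, for $\eta_2=0$ and for the projectable theory. In these cases the two-tensor bubble is the whole one-loop self-energy of $\sigma$. There is no seagull diagram because the action is linear in $\sigma$. A bubble with a single tensor line would require $\langle\zeta\zeta\rangle$, which vanishes.

In the parametrization \eqref{eq:gauge} with $\zeta=0$, one has $R=-\frac14\partial_k\gamma_{ij}\partial_k\gamma_{ij}+O(\gamma^3)$. The interaction is therefore $\sigma\mathcal O$, with $\mathcal O=\frac18\Mp^2\partial_k\gamma_{ij}\partial_k\gamma_{ij}$. For unit-normalized polarization tensors $e^s_{ij}$, its matrix element between the vacuum and a two-graviton state is
\begin{equation}
 \langle\vec q,s;\vec q\,',s'|\mathcal O(0)|0\rangle
 =-\frac{(\vec q\cdot\vec q\,')\,e^{s*}_{ij}(\vec q)\,e^{s'*}_{ij}(\vec q\,')}{2\sqrt{\omega_T(q)\omega_T(q')}} .
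\end{equation}
Let $\vec q\,'=\vec k-\vec q$ and $E=\omega_T(q)+\omega_T(q')$. We sum the squared matrix element with the weight $2E/(E^2-\omega^2)$ and a factor $1/2$ for identical particles. This gives
\begin{equation}
 \Pi_{\sigma\sigma}(\omega,k)=\int\frac{\dd^dq}{(2\pi)^d}\,
 \frac{(\vec q\cdot\vec q\,')^2\,T}{4\omega_T(q)\omega_T(q')}\,\frac{E}{E^2-\omega^2},\quad
 T\equiv\sum_{s,s'}\left|e^s_{ij}(\vec q)e^{s'}_{ij}(\vec q\,')\right|^2\leq n_T .
\end{equation}
The integral converges, and it is positive for imaginary $\omega$ and all $k$. As $k\to0$ we have $T\to n_T$. Dominated convergence then gives, for $\omega\to0$ along the imaginary axis,
\begin{equation}
 \Pi_{\sigma\sigma}\to\frac{n_T}{8}\int\frac{\dd^dq}{(2\pi)^d}\frac{q^4}{\omega_T^3(q)},
\end{equation}
independently of the ratio $\omega/k$. This agrees with Eqs.~\eqref{eq:m2} and \eqref{eq:Pi0}.

\section{Hamiltonian analysis for $\lambda=1/d$}
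\label{app:hamiltonian}

We show that the nonprojectable theory with $\lambda=1/d$ has no scalar graviton at the nonlinear level, for any $\eta_1$ and $\eta_2$ compatible with (b). The argument extends that of Refs.~\cite{BRS,BR} for the theory without $U(1)$.

The variables $g_{ij}$, $N^i$, $N$, $\sigma$ and their momenta $\pi^{ij}$, $\pi_i$, $\pi_N$, $\pi_\sigma$ span a phase space of dimension $d^2+3d+4$ at each point. For $\lambda=1/d$, the momentum $\pi^{ij}=\frac12\Mp^2\sqrt g\,(K^{ij}-Kg^{ij}/d)$ is traceless. The primary constraints are thus $\pi_i$ and
\begin{equation}
 \Phi_\alpha=\left(2g_{ij}\pi^{ij},\ N\pi_N,\ \pi_\sigma\right).
\end{equation}
The $\Phi_\alpha$ commute with each other and generate local shifts of $\zeta$, $\phi$ and $\sigma$. The Hamiltonian is $H_0+\int\dd^dx\,N^i\mathcal H_i$, where $\mathcal H_i=-2\sqrt g\,D_j(\pi^j{}_i/\sqrt g)$ and
\begin{equation}
 H_0=\int\dd^dx\,N\sqrt g\left\{\frac{2}{\Mp^2}\frac{\pi^{ij}\pi_{ij}}{g}
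 +\frac{\Mp^2}{2}\left[\mathcal L_V-\sigma\left(2\Omega-R+\eta_1a^ia_i+\eta_2D^ia_i\right)\right]\right\}.
\end{equation}

Preservation of $\pi_i$ gives $\mathcal H_i\approx0$. The combination $\mathcal H_i+\pi_N\partial_iN+\pi_\sigma\partial_i\sigma$ generates spatial diffeomorphisms, and together with $\pi_i$ it gives $2d$ first-class constraints. Preservation of $\Phi_\alpha$ gives three secondary constraints, $\Psi_\alpha\equiv\{H_0,\Phi_\alpha\}\approx0$. The matrix of brackets of $(\Phi_\alpha,\Psi_\alpha)$ has the form
\begin{equation}
 \begin{pmatrix}0&-\mathsf B^T\\ \mathsf B&\ast\end{pmatrix},\quad
 \mathsf B_{\alpha\beta}\equiv\{\Psi_\alpha,\Phi_\beta\},
\end{equation}
and it is invertible whenever $\mathsf B$ is. The operator $\mathsf B$ is the second variation of $H_0$ along the three shifts.

Assign the weights $(w_\zeta,w_\phi,w_\sigma)=(z,z,2-z)$. Then $\mathsf B_{\alpha\beta}$ has differential order at most $w_\alpha+w_\beta$, with $\mathsf B_{\sigma\sigma}=0$. The terms of maximal order arise only when all $2z$ derivatives in $\mathcal L_V$, or both derivatives in the term linear in $\sigma$, act on the variations. Their coefficients therefore contain no curvature, $a_i$, $\sigma$ or $\pi^{ij}$. Up to an overall factor $N\sqrt g$, the principal symbol of $\mathsf B$ is the same at every point of phase space as on the flat background.

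By Eq.~\eqref{eq:det0} with $Z=0$, the determinant of this symbol is proportional to $k^4$ times the $k^{2z}$ term of $Q$, which is nonzero by (b). Hence $\mathsf B$ is elliptic in the sense of Douglis and Nirenberg~\cite{DN}. On a closed slice it is invertible up to a finite-dimensional kernel and cokernel. These include the mode associated with time reparametrization and affect only global degrees of freedom.

The six constraints $(\Phi_\alpha,\Psi_\alpha)$ are therefore second class, and the preservation of $\Psi_\alpha$ determines the multipliers of $\Phi_\alpha$. The number of local degrees of freedom is
\begin{equation}
 \mathcal N=\frac12\left[(d^2+3d+4)-2(2d)-6\right]=\frac12(d+1)(d-2)=n_T .
\end{equation}
In the projectable theory one drops $(N,\pi_N)$ and the two associated second-class constraints. The determinant of the symbol is then proportional to $k^4$, and the count is the same.

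\end{document}
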